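\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\fin}{\hfill$\blacktriangle$\medskip}
\newcommand{\Rc}{R_{\rm crit}}
\newcommand{\Ec}{E_{\rm crit}}
\newcommand{\Esp}{E_{\rm sp}}
\newcommand{\Pe}{P_{\rm e}}
\newcommand{\EE}{{\bf E}}

\begin{document}

\begin{center}
{\large\bf ONE NOISY FEEDBACK BIT IMPROVES THE RELIABILITY FUNCTION\\
AT EVERY POSITIVE RATE BELOW THE CRITICAL RATE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
Exponentially many messages are sent with fixed block length over a
binary-input symmetric channel, for example a BSC. The receiver may
return a single bit, by repeating it over a BSC whose crossover
probability is arbitrarily close to $1/2$. We prove that this bit strictly
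increases the reliability function at every rate between zero and the
critical rate. At higher rates even full noiseless feedback is useless.
The comparison is with the true reliability function without feedback,
although that function is unknown at low rates. We also prove that, at
any noise level of the return link, coded feedback attains the
sphere-packing exponent on an interval below the critical rate.
\end{quotation}

\sect{\S\,1. Introduction and main results}

The forward channel $W(y|a)$ is memoryless, with inputs $a\in\{0,1\}$ and a
finite output alphabet ${\cal Y}$. It is symmetric:
$W(\bar y|1)=W(y|0)$ for some involution $y\mapsto\bar y$ of ${\cal Y}$. Put
$$
b(s)=\sum_y W(y|0)^sW(y|1)^{1-s}=b(1-s),\qquad b=b(1/2),
$$
and assume $0<b<1$. The main example is ${\rm BSC}(p)$, $0<p<1/2$, for which
$b=2\sqrt{p(1-p)}$. The erasure channel is another example.

There is an independent return link ${\rm BSC}(p_1)$, $0<p_1<1/2$. At moment
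$t=1,\ldots,n$ the transmitter sends a symbol that depends on the message
and on the earlier link outputs. The receiver observes $y_t$ and puts into
the link a symbol $v_t$ that depends on $y_1,\ldots,y_t$. After moment $n$
it decides which of $M$ equiprobable messages was sent. We call this
\emph{coded} feedback. A method is a \emph{$K$-bit method} if there are fixed
moments $t_1<\ldots<t_K<t_{K+1}=n$ such that the receiver computes one bit
$f_k$ at moment $t_k$ and sends $v_t=f_k$ for $t_k<t\le t_{k+1}$. Up to
moment $t_1$ it sends zeros. Thus, in a one-bit method, only two different
sequences can ever enter the link.

For which rates $R$ and noise levels $p_1$ does feedback improve the error
exponent? Burnashev and Yamamoto \cite{BY1,BY2} studied this question for
the BSC with passive feedback, $v_t=y_t$. In \cite{BY2} they obtained an
improvement at each rate below the critical one, provided $p_1$ is less
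than a threshold. Their threshold tends to zero at the critical rate.
For the Gaussian channel at zero rate they showed that no threshold is
needed \cite{BY3}. Coded noisy feedback was treated at zero rate in
\cite[\S\,4]{BY1}, and for two messages on the Gaussian channel in
\cite{KLW}. Feedback of limited positive rate is studied in \cite{MGW}, and
the number of feedback bits needed against adversarial errors in
\cite{GGZ}. One-bit decision feedback \cite{For} is a different matter,
since it makes the transmission time random. For noiseless feedback see
\cite{Ber,Zig} and the recent general characterization \cite{Zong}.

We answer the question for coded feedback at all positive rates. The
main difficulty is that the reliability function without feedback is
unknown at low rates. A weak link can give only a small gain, so it is not
enough to improve on random or expurgated codes. We have to improve on an
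optimal code, about which very little is known.

Some notation is needed. Logarithms are natural, and $d(x,x')$ is the
Hamming distance. For $R>0$ let $E(R)$ be the supremum of
$\limsup n^{-1}\ln(1/\Pe)$ over sequences of codes without feedback that
satisfy $\liminf n^{-1}\ln M\ge R$. Here $\Pe$ is the average error
probability. Define in the same way $F_K(R,p_1)$ for $K$-bit methods,
$F_{\rm c}(R,p_1)$ for arbitrary coded feedback, and $F(R)$ for full
noiseless feedback. Put
$$
E_0(\rho)=-\ln\sum_y\Big[\tfrac12\sum_aW(y|a)^{1/(1+\rho)}\Big]^{1+\rho},
\qquad \Esp(R)=\sup_{\rho\ge0}\{E_0(\rho)-\rho R\},
$$
$$
R_0=E_0(1)=\ln\frac2{1+b},\qquad \Rc=E_0'(1),\qquad \Ec=R_0-\Rc .
$$
We have $E_0''<0$ \cite[Theorem 5.6.3]{Gal}. The sphere-packing bound holds
with feedback \cite{Dob,Har,Nak}, and noiseless feedback allows the
transmitter to simulate the link. Hence
\begin{equation}\label{chain}
E(R)\le F_K(R,p_1)\le F_{\rm c}(R,p_1)\le F(R)\le\Esp(R).
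\end{equation}
From $\Rc$ up to the capacity $C$ all these functions coincide. For
$0<R<\Rc$ the random coding bound and the straight-line bound
\cite{Gal,SGB} give
$$
R_0-R\le E(R)\le\Big(1-\frac R{\Rc}\Big)E(0)+\frac R{\Rc}\,\Ec ,
\qquad E(0)=\lim_{R\downarrow0}E(R)=\frac12\ln\frac1b .
$$
Since $R_0<E(0)$, it follows that
\begin{equation}\label{two}
E(R)>\Ec ,\qquad E(R)+R<\frac12\ln\frac1b ,\qquad 0<R<\Rc .
\end{equation}
The proof of the main result uses nothing else about $E(R)$.

\stat{Theorem 1}{\it For every $0<R<\Rc$ there is $c=c(R,W)>0$ such that
$$
F_1(R,p_1)\ge E(R)+c\,(1-2p_1)^2\qquad\text{for all }0<p_1<1/2 .
$$}

Together with (\ref{chain}) this gives a complete answer.

\stat{Corollary}{\it For $0<R<C$ and $0<p_1<1/2$ the following are
equivalent:}
$$
F_1(R,p_1)>E(R);\qquad F_{\rm c}(R,p_1)>E(R);\qquad F(R)>E(R);\qquad R<\Rc .
$$

Near the critical rate the reliability function with coded noisy feedback
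can be found exactly. Put
$$
E_2=\frac12\ln\frac1{4p_1(1-p_1)},\qquad \varepsilon=\frac{E_2}{E_2+\ln64},
$$
and, for $1\le\rho\le2$ and $s=1/(1+\rho)$,
$$
G_0(\rho)=\ln\frac2{1+b(s)},\qquad
G_1(\rho)=(1-\varepsilon)G_0(\rho)+2\varepsilon\ln\frac2{1+\sqrt{b(s)}} .
$$
Then $G_1(1)>G_0(1)=E_0(1)$. Let $\rho^*$ be the largest number in $(1,2]$
such that $G_1\ge E_0$ on $[1,\rho^*]$, and let $R^*=E_0'(\rho^*)$. Thus
$R^*<\Rc$ for every $p_1<1/2$.

\stat{Theorem 2}{\it If $R^*\le R\le\Rc$, then
$F_K(R,p_1)\ge\Esp(R)-E_0(2)/(K+1)$ for every $K\ge1$. Consequently}
$$
F_{\rm c}(R,p_1)=F(R)=\Esp(R),\qquad R^*\le R<C .
$$

{\it Remark} 1. Theorem 1 needs the receiver to compute the bit. It does
not determine the critical noise level for the passive link of \cite{BY2}.
The constant $c$ given by the proof is small, and we do not optimize it.

{\it Remark} 2. We use only one property of the link: a bit repeated $m$
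times is misread with probability at most $e^{-mE_2}$. Every discrete
memoryless link of positive capacity has this property with some $E_2>0$.
So the strict improvement and Theorem 2 hold for all such links.

{\it Remark} 3. For the BSC, the inequality $F(R)>E(R)$ at all rates below
$\Rc$ is in \cite[Theorem 2]{BY2}. For general binary-input symmetric
channels we do not know of an earlier proof even of this noiseless
statement. That noiseless feedback attains $\Esp$ below $\Rc$ on the BSC is
due to Zigangirov \cite{Zig}.

\medskip
The method is explained informally in \S\,2. Theorem 2, which needs only
random codes, is proved in \S\,3. Theorem 1 is proved in \S\,4. In \S\,5 we
find how much one bit gives at the two ends of the interval $(0,\Rc)$.
The structural result on which \S\,4 rests is proved in \S\,6.

\sect{\S\,2. Informal description of the transmission method}

As in \cite{BY1,BY2}, the code is changed at a fixed switching moment, to
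separate the few messages that still compete. In those papers the
transmitter has to find the competitor. Here it never learns who the
competitor is.

\underline{Idea}. Give each message two endings. One is the ending of its
word in an optimal code, and the other is a fresh random word. Shortly
before the end, the receiver forms a list of candidates and announces
which set of endings should be used. By the second inequality in
(\ref{two}), the pairs of words that cause most errors have relative
distance less than $1/2$. Random endings have relative distance about
$1/2$, so they usually separate such pairs better. In the rare cases when
they do not, the receiver keeps the old endings. Without feedback these
rare cases would cancel the gain.

Noise in the link is handled by making the endings short compared with the
time spent repeating the bit. A misread bit is then so unlikely that it
changes the error bound only by a constant factor.

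\underline{Observation}. One bit cannot suit exponentially many pairs at
once, so the list must be short. Above the critical rate it is not short,
and feedback is useless. We show that the first inequality in (\ref{two})
excludes long lists \emph{for every code}. If long lists contributed
noticeably to the union bound, the noise that produces them would cost at
most about $\Ec$ per symbol. The error exponent of the code would then be at
most about $\Ec$.

\sect{\S\,3. Rates near the critical rate. Proof of Theorem 2}

We begin with a bound used in both proofs. Suppose message $i$ has two
endings $u_i^0,u_i^1$. The receiver requests $u_i^f$, and the transmitter
misreads $f$ with probability $\beta$. The output on these positions has
the law
$$
P_i=(1-\beta)W(\cdot|u_i^f)+\beta W(\cdot|u_i^{1-f}).
$$
Let $0<s\le1/2$. Apply $(\lambda+\mu)^r\le\lambda^r+\mu^r$ with $r=s$ and
$r=1-s$, and then H\"older's inequality to the three terms containing
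$\beta$. This gives
\begin{equation}\label{switch}
\sum_yP_i(y)^sP_j(y)^{1-s}\le b(s)^{d(u_i^f,u_j^f)}+3\beta^s .
\end{equation}

\underline{Transmission}. Fix $\rho\in[1,2]$, $s=1/(1+\rho)$ and moments
$t_1<\ldots<t_{K+1}=n$. Put $m_k=t_{k+1}-t_k$ and
$l_k=\lfloor\varepsilon m_k\rfloor$. Each message has one word on $[1,t_1]$.
On each block $(t_k,t_{k+1}]$ it has one word for the first $m_k-l_k$
positions and two endings for the last $l_k$ positions. All these symbols
are independent and equiprobable.

At moment $t_k$ the receiver finds the two most likely messages. It
requests the ending on which these two are farther apart. The transmitter
decodes the request by majority after $m_k-l_k$ repetitions. By the choice
of $\varepsilon$, its error probability satisfies $\beta\le64^{-l_k}$. Since
$s\ge1/3$, we have $\beta^s\le4^{-l_k}$. Final decoding is by maximum
likelihood.

\underline{Error probability}. For an output sequence $y$ of length $t_k$,
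let $a_i$ be the $s$-th power of its probability under message $i$. Let
$a_{(1)}\ge a_{(2)}\ge\ldots$ be these numbers in decreasing order, and put
$$
A_j=\sum_{i>j}a_{(i)},\qquad
\Pi_k=\sum_ya_{(1)}a_{(2)}^\rho,\qquad \Theta_k=\sum_yA_0A_2^\rho .
$$
At the final moment,
\begin{equation}\label{final}
M\Pe=\sum_y\sum_{i\ge2}a_{(i)}^{1+\rho}\le\Pi_{K+1}+\Theta_{K+1}.
\end{equation}
All expectations in this section are over the random code.

First we bound $\Theta_k$. Let $\sigma_2$ and $\sigma_3$ be the sums of
$a_ia_j$ and $a_ia_ja_h$ over ordered tuples of distinct indices. Then
$\sigma_2\ge A_0A_1$ and $\sigma_3\ge A_0A_1A_2$, so
$$
A_0A_2^\rho\le A_0A_1A_2^{\rho-1}\le\sigma_2^{2-\rho}\sigma_3^{\rho-1}.
$$
We have $a_i\le\bar a_i=\sum_xW(y|x)^s$, where $x$ runs over the words that
message $i$ produces under all choices of endings. There are at most $2^K$
choices. The variables $\bar a_i$ are independent, and
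$$
\EE\,\bar a_i\le2^K\alpha(y),\qquad
\alpha(y)=\prod_{t\le t_k}\frac{W(y_t|0)^s+W(y_t|1)^s}2 .
$$
Hence $\EE\sigma_j\le(2^KM\alpha(y))^j$ for $j=2,3$. H\"older's inequality and
summation over $y$ give
\begin{equation}\label{Theta}
\EE\,\Theta_k\le(2^KM)^{1+\rho}e^{-t_kE_0(\rho)} .
\end{equation}

Next we bound $\Pi_k$. Summing over all ordered pairs gives
$\EE\,\Pi_1\le M^2e^{-t_1G_0}$. Now fix the output and the code up to moment
$t_k$, and number the messages so that $a_1\ge a_2\ge\ldots$. Primes will
denote values at moment $t_{k+1}$. Since $\rho\ge1$, the product
$a'_{(1)}(a'_{(2)})^\rho$ can only increase if its two arguments are
exchanged. The new two most likely messages are either $1$ and $2$, or
include some $j\ge3$. Therefore
$$
a'_{(1)}(a'_{(2)})^\rho\le a_1'(a_2')^\rho+
\sum_{j\ge3}\sum_{i\ne j}a_i'(a_j')^\rho .
$$
Note that $s\rho=1-s$. By (\ref{switch}), the sum of $a_i'(a_j')^\rho$ over
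the outputs of the block is at most
$$
a_ia_j^\rho\,b(s)^{d}\big[b(s)^{d_f}+3\cdot4^{-l_k}\big].
$$
Here $d$ is the distance between the two words on the first $m_k-l_k$
positions, and $d_0,d_1$ are the distances between their endings.

For the pair $(1,2)$ we have $d_f\ge(d_0+d_1)/2$. So the expectation of the
factor multiplying $a_1a_2^\rho$ is at most
$$
4e^{-(m_k-l_k)G_0}\Big(\frac{1+\sqrt{b(s)}}2\Big)^{2l_k}\le8e^{-m_kG_1}.
$$
For any other pair use $b(s)^{d_f}\le b(s)^{d_0}+b(s)^{d_1}$. The expectation
of the factor is then at most $5e^{-m_kG_0}$. Since
$\sum_{j\ge3}\sum_ia_ia_j^\rho\le A_0A_2^\rho$, we obtain
$$
\EE\,\Pi_{k+1}\le8e^{-m_kG_1}\EE\,\Pi_k+5e^{-m_kG_0}\EE\,\Theta_k .
$$
Combine this recursion with (\ref{final}) and (\ref{Theta}). For some code,
and a constant $C_K$ depending only on $K$,
\begin{equation}\label{bound}
\Pe\le C_K\Big\{Me^{-t_1G_0-(n-t_1)G_1}
+M^\rho\sum_{k=1}^Ke^{-t_kE_0-m_kG_0-(n-t_{k+1})G_1}
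+M^\rho e^{-nE_0}\Big\},
\end{equation}
where $E_0,G_0,G_1$ are evaluated at $\rho$.

For $R^*\le R\le\Rc$ choose $\rho\in[1,\rho^*]$ with $E_0'(\rho)=R$, and take
$t_k=\lfloor kn/(K+1)\rfloor$. Since $G_1\ge E_0$ and $G_0\ge0$, the bound
(\ref{bound}) gives
$$
F_K(R,p_1)\ge\frac K{K+1}E_0(\rho)-\rho R=\Esp(R)-\frac{E_0(\rho)}{K+1}.
$$
Letting $K\to\infty$ and using (\ref{chain}) completes the proof. \fin

\sect{\S\,4. Arbitrary rates. Proof of Theorem 1}

Let $\omega$ be the smallest positive entry of $W$. Fix an output $y_0$
with $W(y_0|0)W(y_0|1)>0$; it exists because $b>0$. Put
$J=(n+1)^{|{\cal Y}|}$. On any set of at most $n$ positions the likelihood
$W(y|x)$ takes at most $J$ values.

Consider a code ${\cal C}$ of length $n$ with $M$ words, without feedback.
For an output $y$ and a number $w>0$, let $N(y,w)$ be the number of
codewords $x$ with $W(y|x)=w$. For an integer $L$ put
$$
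\Sigma=\sum_{x,x'\in{\cal C},\ x\ne x'}b^{d(x,x')},\qquad
\Gamma=\sum_{(y,w):\ N(y,w)\ge L}N(y,w)^2\,w .
$$
Thus $\Sigma/M$ is the union bound, and $\Gamma$ measures the outputs at
which many codewords are tied. The next statement is the key to the
theorem. It is proved in \S\,6.

\stat{Proposition 1}{\it For every $E'>\Ec$ there are $L$, $\Delta>0$ and
$n_0$ with the following property. Let $n\ge n_0$, and let ${\cal C}$ have a
decoder with maximal error probability $P_{\max}\le e^{-nE'}$. Then
\begin{equation}\label{crowd}
\Gamma\le e^{-\Delta n}\Sigma .
\end{equation}
If moreover all distances in ${\cal C}$ are even, then}
\begin{equation}\label{union}
\Sigma\le2JL\,MP_{\max}.
\end{equation}

Inequality (\ref{union}) is a reverse union bound. For the BSC such bounds
were developed by other methods in \cite{BM,Bur}. The exponential gap in
(\ref{crowd}) is what makes feedback useful.

\medskip
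\underline{The initial code}. Fix $0<R<\Rc$ and write $E=E(R)$. Along some
sequence of lengths there are codes with $M=e^{nR+o(n)}$ and
$\Pe\le e^{-nE+o(n)}$. Discard the worse half of the words. Then keep the
words of even weight or those of odd weight, whichever are more numerous.
Now $P_{\max}\le e^{-nE+o(n)}$, all distances are even, and still
$M=e^{nR+o(n)}$. By (\ref{two}) we may apply Proposition 1 with
$E'=(E+\Ec)/2$. It gives
\begin{equation}\label{SG}
\Sigma\le Me^{-nE+o(n)},\qquad \Gamma\le Me^{-n(E+\Delta)+o(n)} .
\end{equation}
Again by (\ref{two}), there is $\kappa\in(0,1/8)$ with
\begin{equation}\label{kappa}
\Big(\frac12-4\kappa\Big)\ln\frac1b\ge E+R+\kappa .
\end{equation}
Put
\begin{equation}\label{param}
\eta=\min\Big\{\frac12,\ \frac\Delta{2\ln(1/\omega)}\Big\},\qquad
\gamma=\eta\min\Big\{\frac12,\ \frac{\kappa^2}{\ln(1/b)},\
\frac{E_2}{5\ln(1/b)}\Big\},
\end{equation}
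and let $m=\lfloor\eta n\rfloor$, $l=\lfloor\gamma n\rfloor$. Of the
constants $\Delta,\kappa,\eta,\gamma$, only $\gamma$ depends on $p_1$.

We split the positions into a set $B$ of size $m$ and its complement $A$.
A subscript denotes restriction to a set of positions. Call a pair of
codewords \emph{close} if $d_B(x,x')\le(1/2-3\kappa)m$, and \emph{distant}
otherwise. Let $\Sigma'$ be the part of $\Sigma$ due to distant pairs.

Choose $B$ uniformly at random. Hoeffding's inequality holds also for
sampling without replacement \cite{Hoe}. So a pair with
$d(x,x')\le(1/2-4\kappa)n$ is distant with probability at most
$e^{-2\kappa^2m}$. The other pairs contribute to $\Sigma$ at most
$M^2b^{(1/2-4\kappa)n}$. By (\ref{SG}), (\ref{kappa}) and
$2\kappa^2\eta\le\kappa$, we can therefore fix $B$ so that
\begin{equation}\label{distant}
\Sigma'\le e^{-2\kappa^2m}\Sigma+M^2b^{(1/2-4\kappa)n}
\le Me^{-n(E+2\kappa^2\eta)+o(n)} .
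\end{equation}

Next choose a uniformly random subset $S\subset B$ of size $l$. For each
codeword $x$ choose, independently, a uniformly random word
$u_x\in\{0,1\}^l$. The two endings of $x$ are $x_S$ and $u_x$.

\medskip
\underline{Transmission}. The positions are sent in the order $A$,
$B\setminus S$, $S$. On the first two sets the transmitter sends the
symbols of its codeword.

After receiving $y_A$, the receiver computes $w_x=W(y_A|x_A)$ for all $x$.
Its list ${\cal L}={\cal L}(y_A)$ consists of the codewords $x$ such that
$w_x>0$ and the value $w_x$ is shared by fewer than $JL$ codewords. Thus
$|{\cal L}|\le J^2L$. The list does not depend on $S$ or on the words $u_x$.
The receiver sets $f=1$ if every close pair in ${\cal L}$ satisfies
\begin{equation}\label{test}
d_S(x,x')\le\Big(\frac12-2\kappa\Big)l,\qquad
d(u_x,u_{x'})\ge\Big(\frac12-\kappa\Big)l .
\end{equation}
Otherwise it sets $f=0$. It repeats $f$ while $B\setminus S$ is being sent.

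The transmitter takes a majority vote. On $S$ it sends $x_S$ if it reads
$0$, and $u_x$ if it reads $1$. By (\ref{param}) we have
$(\eta-\gamma)E_2>2\gamma\ln(1/b)$. So for large $n$ the bit is misread with
probability
\begin{equation}\label{beta}
\beta\le e^{-(m-l)E_2}\le b^{2l}.
\end{equation}

\underline{Decoding}. The receiver chooses the most likely message in
${\cal L}$. The likelihoods take into account that the bit may have been
misread.

\medskip
We have $\Pe\le P_1+P_2$. Here $P_1$ is the probability that the true word
is not in the list, and $P_2$ is the probability that it is in the list but
is not chosen.

To bound $P_1$, let $N_A(y_A,w)$ be the number of codewords with $w_x=w$.
Then
$$
MP_1=\sum_{(y_A,w):\ N_A(y_A,w)\ge JL}N_A(y_A,w)\,w .
$$
For a term of this sum, extend $y_A$ to $y$ by writing $y_0$ in all
positions of $B$. The likelihood on $B$ takes at most $J$ values, each at
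least $\omega^m$. Hence there is $w'\ge\omega^mw$ with
$N(y,w')\ge N_A(y_A,w)/J\ge L$. Each pair $(y,w')$ arises from at most $J$
terms. By (\ref{SG}) and (\ref{param}),
\begin{equation}\label{P1}
P_1\le J^2\omega^{-m}\,\Gamma/M\le e^{-n(E+\Delta/2)+o(n)} .
\end{equation}

To bound $P_2$, use the Bhattacharyya bound for each pair in the list. Let
$d_f$ be the distance between the requested endings of $x$ and $x'$. By
(\ref{switch}) with $s=1/2$ and by (\ref{beta}), the positions of $S$
contribute a factor at most $b^{d_f}+3b^l\le4b^{d_f}$. Thus
\begin{equation}\label{P2a}
MP_2\le4\sum_{y_A}\ \sum_{x,x'\in{\cal L},\ x\ne x'}\sqrt{w_xw_{x'}}\;
b^{\,d_{B\setminus S}(x,x')+d_f}.
\end{equation}
Put
$$
Z(y_A)=\sum_{x,x'\in{\cal L},\ x\ne x'}\sqrt{w_xw_{x'}}\;b^{\,d_B(x,x')},
$$
and let $Z'(y_A)$ be the part of this sum due to distant pairs. Neither
quantity depends on $S$ or on the $u_x$, and
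$$
\sum_{y_A}Z(y_A)\le\Sigma,\qquad\sum_{y_A}Z'(y_A)\le\Sigma' .
$$

If $f=0$, the inner sum in (\ref{P2a}) equals $Z$. If $f=1$, then by
(\ref{test}) the distance of every close pair grows by at least $\kappa l$.
The distance of a distant pair falls by at most $l$. The inner sum is then
at most $b^{\kappa l}Z+b^{-l}Z'$.

For fixed $y_A$, Hoeffding's inequality shows that a close pair violates
each inequality in (\ref{test}) with probability at most $e^{-2\kappa^2l}$.
So $f=0$ has probability at most $2J^4L^2e^{-2\kappa^2l}$ over the choice of
$S$ and the $u_x$. Averaging (\ref{P2a}), we find a choice for which
\begin{equation}\label{P2}
MP_2\le4\big(2J^4L^2e^{-2\kappa^2l}+b^{\kappa l}\big)\Sigma+4b^{-l}\Sigma' .
\end{equation}

Recall that $\gamma\ln(1/b)\le\kappa^2\eta$. From (\ref{SG}),
(\ref{distant}), (\ref{P1}) and (\ref{P2}) we obtain
$$
F_1(R,p_1)\ge E+\min\Big\{\frac\Delta2,\ 2\kappa^2\gamma,\
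\kappa\gamma\ln\frac1b,\ \kappa^2\eta\Big\}.
$$
Finally, $E_2\ge(1-2p_1)^2/2$. By (\ref{param}) the minimum is therefore at
least $c\,(1-2p_1)^2$, where $c>0$ depends only on $R$ and $W$. \fin

\sect{\S\,5. How much does one bit give?}

Near the critical rate one bit gives almost everything that feedback can
give.

\stat{Proposition 2}{\it Fix $p_1$ and let $r=\Rc-R\downarrow0$. Then
$F_1(R,p_1)=\Esp(R)-O(r^3)$.}

\medskip
{\it Proof.} Choose $\rho$ with $E_0'(\rho)=R$. Then $\rho-1=O(r)$ and
\begin{equation}\label{quad}
\Esp(R)=R_0-R+\frac{r^2}{2|E_0''(1)|}+O(r^3).
\end{equation}
Use (\ref{bound}) with $K=1$ and $t_1=n-\lfloor\eta n\rfloor$, where now
$\eta\in(0,1)$ is free. It gives
$$
F_1(R,p_1)\ge\min\big\{G_0-R+\eta(G_1-G_0),\ \ \Esp(R)-\eta(E_0-G_0),\ \
\Esp(R)\big\}.
$$
Since $b(s)=b(1-s)$, we have $G_0(\rho)=R_0+O(r^2)$. Also
$E_0(\rho)-G_0(\rho)=O(r)$, while $G_1-G_0$ stays bounded away from zero.
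Take $\eta=\lambda r^2$ with a large constant $\lambda$. By (\ref{quad}) the
first term is at least $\Esp(R)$, and the second is $\Esp(R)-O(r^3)$. \fin

{\it Example.} For the BSC, $E(R)=R_0-R$ on an interval below $\Rc$
\cite{BM,Bur}. By (\ref{quad}) and Theorem 2, the whole gain from noiseless
feedback is then of order $r^2$. Hence for all $p,p_1\in(0,1/2)$
$$
\lim_{R\uparrow\Rc}\frac{F_1(R,p_1)-E(R)}{F(R)-E(R)}=1 .
$$

At the other end the gain disappears, so Theorem 1 does not extend to zero
rate. The corresponding fact for adversarial errors is known \cite{GGZ}.

\stat{Proposition 3}{\it $F_1(R,p_1)\le E(0)$ for every $R>0$.}

\medskip
{\it Proof.} Fix a realization of the link noise for which the error
probability is at most its average. Each message then has three words: one
for $[1,t_1]$, and one continuation for each value of the bit. At least half
of the messages have error probability at most $2\Pe$. Among them, keep an
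eighth or more for which the weight parities of the three words are the same.

Fix $\delta>0$. By Plotkin's bound, at most $1+1/(2\delta)$ words can have all
pairwise relative distances above $1/2+\delta$. So by Ramsey's theorem, for
large $M$, two of the remaining messages have relative distance at most
$1/2+\delta$ in each of the three words. Apply (\ref{tie}) below to the first
words. Then, for each output on $[1,t_1]$, apply it to the continuations
requested. The outputs on which the two messages are equally likely have
probability at least $J^{-2}b^{(1/2+\delta)n}$ under either message. Hence
$4\Pe\ge J^{-2}b^{(1/2+\delta)n}$, and $\delta$ is arbitrary. \fin

\sect{\S\,6. Auxiliary results. Proof of Proposition 1}

{\bf The channel of a pair.} For two words $x,x'$ put
$$
T(y|x,x')=\sqrt{W(y|x)W(y|x')}\;b^{-d(x,x')} .
$$
This is a product distribution in $y$. Its positive one-letter
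probabilities are at least $\omega$. If $d(x,x')$ is even, then
\begin{equation}\label{tie}
\sum_{y:\ W(y|x)=W(y|x')}W(y|x)\ge b^{d(x,x')}/J .
\end{equation}
Indeed, under $T$ the log-likelihood ratio of $x$ and $x'$ is a sum of
$d(x,x')$ independent copies of a symmetric random variable. The two halves
of this sum have the same symmetric law, with at most $J$ values. So they
cancel with probability at least $1/J$. When they do,
$W(y|x)=b^{d(x,x')}T(y|x,x')$.

\medskip
{\bf A one-letter inequality.} For a finite measure $Q(a,y)$, write $|Q|$
for its total mass and $Q(y|a)$ for the conditional law.

\stat{Lemma 1}{\it Let $\pi_0,\pi_1\ge0$ and
$Q(a,y)=\pi_a\sqrt{W(y|a)}\sum_{a'}\pi_{a'}\sqrt{W(y|a')}$. Then}
\begin{equation}\label{L1}
\sum_{a,y}Q(a,y)\ln\frac{Q(y|a)}{W(y|a)}\le\Ec\,|Q| .
\end{equation}

{\it Proof.} If $\pi_0\pi_1=0$, the left side is zero. Otherwise put
$t=\pi_0/\pi_1=e^\tau$. Let $Y$ have the law $W(\cdot|0)$, and put
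$\xi=\sqrt{W(Y|1)/W(Y|0)}$, so that $\EE\xi=b$. Define
$$
u=\frac{t+\xi}{t+b},\qquad\psi(t)=(t+b)\,\EE\,u\ln u\ \ge0 .
$$
By the symmetry of $W$, the left side of (\ref{L1}) is $\pi_0\pi_1\chi(\tau)$
and $|Q|=\pi_0\pi_1h(\tau)$, where
$$
\chi(\tau)=\psi(e^\tau)+\psi(e^{-\tau}),\qquad h(\tau)=2\cosh\tau+2b .
$$
Differentiating $E_0$ at $\rho=1$ gives
$\Ec=E_0(1)-E_0'(1)=\psi(1)/(1+b)=\chi(0)/h(0)$. It remains to show that
$\chi/h$ is largest at $\tau=0$.

Since $\EE u=1$, we have
$$
\psi'(t)=\EE\ln u\le0,\qquad\psi''(t)=\frac1{t+b}\,\EE\frac{(u-1)^2}u .
$$
Put $\alpha(t)=t/(t+b)$. Then $\alpha(t)\le\min\{1,u\}$, and therefore
$$
\alpha(t)\frac{(u-1)^2}u\le(u-1)\ln u .
$$
For $u\ge1$ this follows from $\ln u\ge(u-1)/u$, and for $u<1$ from
$-\ln u\ge1-u$. Hence $t\psi''+\psi'\le\EE\,u\ln u$, that is,
$$
\frac{d^2}{d\tau^2}\psi(e^\tau)=t^2\psi''(t)+t\psi'(t)\le\alpha(t)\psi(t).
$$
The function $\alpha$ is increasing and concave, and $\psi$ is nonincreasing.
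Consequently
$$
\chi''\le\alpha(t)\psi(t)+\alpha(1/t)\psi(1/t)
\le\frac{\alpha(t)+\alpha(1/t)}2\,\chi\le\alpha(\cosh\tau)\,\chi .
$$
On the other hand, $h''=\alpha(\cosh\tau)\,h$. So $\chi'h-\chi h'$ is
nonincreasing. It vanishes at $\tau=0$, because $\chi$ and $h$ are even. Thus
the even function $\chi/h$ is nonincreasing for $\tau\ge0$. \fin

{\bf An information inequality.} For random vectors $X,X'\in\{0,1\}^n$ and
$Y\in{\cal Y}^n$ put
$$
D_1=\EE\ln\frac{P(Y|X)}{W(Y|X)},\qquad
D_2=\EE\ln\frac{P(Y|X,X')}{T(Y|X,X')} .
$$

\stat{Lemma 2}{\it For every $\zeta>0$ there is $\Delta_0>0$ such that the
following holds for all $n$. Let $X$ and $X'$ be independent and identically
distributed given a finite-valued random variable $U$, and let $Y$ be a
function of $U$. If $D_2\le\Delta_0n$, then $D_1\le n(\Ec+\zeta)$.}

\medskip
{\it Proof.} We may take $\Delta_0<1$. Since $D_2$ is finite, $W(Y|X)>0$
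almost surely.

{\it Step 1: reduction to one position.} Let $j_1,\ldots,j_n$ be a uniformly
random ordering of the positions, independent of $(U,X,X')$. Put
$V_k=(j_1,\ldots,j_k,Y_{j_1},\ldots,Y_{j_{k-1}})$ and
$$
\mu_k=\EE\ln\frac{P(Y_{j_k}|V_k,X)}{W(Y_{j_k}|X_{j_k})},\qquad
\nu_k=\EE\ln\frac{P(Y_{j_k}|V_k,X,X')}{T(Y_{j_k}|X_{j_k},X'_{j_k})} .
$$
By the chain rule, $D_1=\sum\mu_k$ and $D_2=\sum\nu_k$. Both sequences are
nonnegative, and $\mu_k\le\ln(1/\omega)$. They are also nondecreasing, as in
Han's inequality \cite{Han}. Indeed, removing $(j_1,Y_{j_1})$ from the
conditioning turns term $k+1$ into term $k$, and by convexity this cannot
increase the divergence.

Take $k=n-\lfloor n\sqrt{\Delta_0}\rfloor$. Then
\begin{equation}\label{red}
\nu_k\le\frac{D_2}{n-k+1}\le\sqrt{\Delta_0},\qquad
\frac{D_1}n\le\mu_k+\sqrt{\Delta_0}\,\ln\frac1\omega .
\end{equation}
It remains to bound $\mu_k$.

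{\it Step 2: a nearby measure.} Let $P(v,x,x',y)$ be the joint law of
$(V_k,X,X',Y_{j_k})$. From now on $y$ is a single letter. The value $v$
specifies the position $j_k$, and $a,a'$ denote the symbols of $x,x'$ there.
Define
$$
P^*(v,x,x',y)=P(v,x,x')\,T(y|a,a'),\qquad
\widetilde P(v,x,x',y)=P(v,x,x',y_0)\,\frac{T(y|a,a')}{T(y_0|a,a')} .
$$
The measure $\widetilde P$ need not have mass one. Pinsker's inequality gives
$\|P-P^*\|_1\le\sqrt{2\nu_k}$. Since $T(y_0|a,a')\ge\omega$, we also have
$\|\widetilde P-P^*\|_1\le\|P-P^*\|_1/\omega$. By (\ref{red}),
\begin{equation}\label{near}
\|P-\widetilde P\|_1\le\delta:=3\Delta_0^{1/4}/\omega .
\end{equation}

Given $U$ and the ordering, the pair $(V_k,Y_{j_k})$ is determined, while
$X,X'$ remain independent with a common law. Hence
$$
P(v,x,x',y_0)=\sum_uP(u,v,y_0)\,P(x|u)\,P(x'|u).
$$
Put $g_{v,u}(x)=P(x|u)\sqrt{P(u,v,y_0)/W(y_0|a)}$. Then
$$
\widetilde P(v,x,x',y)=\sum_ug_{v,u}(x)\,g_{v,u}(x')\sqrt{W(y|a)W(y|a')} .
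$$
Summing over $x'$ gives $\widetilde P(v,x,y)=\sum_uQ_{v,u}(x,y)$, where
$$
Q_{v,u}(x,y)=g_{v,u}(x)\sqrt{W(y|a)}\sum_{a'}\pi_{a'}\sqrt{W(y|a')},\qquad
\pi_{a'}=\sum_{x':\ x'_{j_k}=a'}g_{v,u}(x').
$$
Under $Q_{v,u}$ the conditional law of $y$ depends on $x$ only through $a$.
The marginal of $Q_{v,u}$ on $(a,y)$ is the measure of Lemma 1. Therefore
\begin{equation}\label{comp}
\sum_{x,y}Q_{v,u}(x,y)\ln\frac{Q_{v,u}(y|x)}{W(y|a)}\le\Ec\,|Q_{v,u}| .
\end{equation}

{\it Step 3: return to $P$.} Fix $0<\theta\le\omega$. For $W(y|a)>0$ put
$$
\Phi(v,x,y)=\ln\Big[\theta+(1-\theta)\frac{P(y|v,x)}{W(y|a)}\Big],
$$
and put $\Phi=0$ when $P(v,x)=0$. Then $|\Phi|\le\ln(1/\theta)$. Concavity of
the logarithm gives $\sum P\,\Phi\ge(1-\theta)\mu_k$.

For fixed $v$ and $x$, the numbers $W(y|a)e^{\Phi(v,x,y)}$ form a probability
distribution in $y$. By nonnegativity of divergence, $\sum Q_{v,u}\Phi$ does
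not exceed the left side of (\ref{comp}). Summing over $v$ and $u$ gives
$\sum\widetilde P\,\Phi\le\Ec|\widetilde P|$. With (\ref{near}) we get
$$
(1-\theta)\mu_k\le(1+\delta)\Ec+\delta\ln(1/\theta).
$$
Choose first $\theta$ and then $\Delta_0$ small enough, and use (\ref{red}).
\fin

{\bf Proof of Proposition 1.} Let $\zeta=(E'-\Ec)/2$, take $\Delta_0$ from
Lemma 2, and put $\Delta=\Delta_0/3$. Choose $L$ so large that
\begin{equation}\label{L}
\frac1L\ln\frac1\omega\le\Delta,\qquad\Big(1-\frac1L\Big)E'>\Ec+\zeta .
\end{equation}

Suppose that $\Gamma>e^{-\Delta n}\Sigma$. Choose $U=(Y,w)$ among the pairs with
$N(Y,w)\ge L$, with probabilities $N(Y,w)^2w/\Gamma$. Given $U$, choose $X$ and
$X'$ independently and uniformly among the $N(Y,w)$ codewords of likelihood
$w$. On the support of this law,
$$
P(x,x',y)=\frac{\sqrt{W(y|x)W(y|x')}}\Gamma,\qquad
\frac{P(y|x,x')}{T(y|x,x')}=\frac{b^{d(x,x')}}{\Gamma\,P(x,x')} .
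$$

We bound $D_2$. The event $X=X'$ has probability at most $1/L$, and the last
ratio never exceeds $\omega^{-n}$. By (\ref{L}), this event contributes at
most $\Delta n$. Let $q$ be the probability that $X\ne X'$. By the log-sum
inequality, that event contributes at most
$$
q\ln\frac\Sigma{q\,\Gamma}\le\Delta n+1 .
$$
So $D_2\le\Delta_0n$ for large $n$, and Lemma 2 gives $D_1\le n(\Ec+\zeta)$.

Now apply the decoder of ${\cal C}$ to $Y$. Given $U$, the word $X$ is uniform
on at least $L$ codewords. So the decoder errs with probability at least
$1-1/L$. If instead $Y$ were produced from $X$ by the channel $W$, it would
err with probability at most $e^{-nE'}$. The data processing inequality gives
$$
D_1\ge\Big(1-\frac1L\Big)nE'-\ln2 .
$$
For large $n$ this contradicts (\ref{L}). Thus (\ref{crowd}) holds.

Finally, let all distances be even. Summing (\ref{tie}) over ordered pairs
of distinct codewords gives
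$$
\frac\Sigma J\le\sum_{y,w}N(y,w)\big(N(y,w)-1\big)w
\le\Gamma+L\sum_{y,w}\big(N(y,w)-1\big)_+\,w .
$$
At most one of the $N(y,w)$ tied codewords is decoded correctly at $y$. So
the last sum is at most $MP_{\max}$. By (\ref{crowd}) we have
$\Gamma\le\Sigma/(2J)$ for large $n$, and (\ref{union}) follows. \fin

\end{document}
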